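\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\SU}{\mathrm{SU}(2)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}
\let\<\langle
\let\>\rangle

\begin{document}
\title[Prescribed large mean curvature]{Conformal immersions $S^2\to\mR^3$ with prescribed large mean curvature}
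\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kazdan-Warner type identity shows that for certain functions $h$ on $S^2$, none of the functions $h+C$ is the mean curvature of a conformal immersion into $\mR^3$. We prove that a Morse function can be obstructed in this way only if it has exactly two critical points. For every other Morse function, the number of conformal immersions with mean curvature $h+C$ tends to infinity with $C$. No index-counting condition is needed. The immersions may have branch points of even order, and for generic $h$ they have none.
\end{abstract}

\maketitle

Nirenberg's problem asks which functions $K$ on $S^2$ are Gauss curvatures of metrics conformal to the round one. Kazdan and Warner \cite{KW} found an obstruction that comes from conformal vector fields. In the opposite direction, Chang and Yang \cite{CY} showed that a positive Morse function, whose Laplacian does not vanish at its critical points, is such a curvature provided that
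\begin{equation}\label{index}
\sum_{dK(p)=0,\ \Delta K(p)<0}(-1)^{\operatorname{ind}(p)}\neq 1 .
\end{equation}

The extrinsic version of the problem asks for a conformal immersion $S^2\to\mR^3$ with a given mean curvature. As in \cite{AHO}, we allow isolated branch points of even order, and we call an immersion \emph{unbranched} if it has none. Ammann, Humbert and Ould Ahmedou proved that the obstruction has an analogue here.

\begin{theorem}[\cite{AHO}]\label{obstruction}
If $H$ is the mean curvature of a conformal immersion $S^2\to\mR^3$ with area element $dA$, then $\int_{S^2}\pa_XH\,dA=0$ for every conformal vector field $X$.
\end{theorem}

Thus, if $\pa_Xh\geq0$ and $\pa_Xh\not\equiv0$, no function $h+C$ with $C\in\mR$ is a mean curvature. The basic example is the height function $h=x_3$.

Several existence results are known. Anderson \cite{An} realized every positive function, after adding a suitable affine function, by a branched conformal immersion. Xu \cite{Xu} realized a $C^1$-dense set of positive functions by embeddings. Isobe \cite{Is} and Isobe and Xu \cite{IX} treated $1+\delta h$ for small $\delta$, or equivalently $h+C$ for large $C$. They perturb a single round sphere and use hypotheses of the type \eqref{index}. For related compactness questions see \cite{LT}.

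These results suggest that the two problems run in parallel. We show that for the mean curvature, condition \eqref{index} can be dropped, and that there are many more solutions than it predicts. Our result is the following.

\begin{theorem}\label{main}
Suppose that $h\in C^\infty(S^2)$ has two non-degenerate local maxima or two non-degenerate local minima. For every odd $d\geq3$ and all sufficiently large $C$, there is a conformal immersion $f_{d,C}:S^2\to\mR^3$ with mean curvature $h+C$, and
$$\lim_{C\to\infty}C^2\operatorname{area}(f_{d,C})=8\pi d .$$
In particular, the number of non-congruent conformal immersions with mean curvature $h+C$ tends to infinity as $C\to\infty$.
\end{theorem}

For generic $h$ these immersions are unbranched (Proposition~\ref{generic}). The hypothesis holds for every Morse function with more than two critical points, and this is the best possible condition that does not refer to the conformal structure (Corollary~\ref{cor}). The theorem concerns large $C$ only, and it does not settle the case of functions with two critical points that pass the test of Theorem~\ref{obstruction}.

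The surfaces are built from two $d$-fold covers of a round sphere, concentrated at scale $\la$ at the two extrema. The function $h$ acts on each of them with strength $\la^2/C$, and their interaction has strength $\la^d$. For $d\geq3$ these effects can balance at a small scale. We use the spinor representation of surfaces \cite{KS,Fr} and a finite-dimensional reduction of the kind developed by Bahri and Rey, see \cite{Re}. Joining round spheres by small necks goes back to Kapouleas \cite{Ka}.

\medskip
\noindent{\bf Proof of Theorem~\ref{main}:}

\smallskip
\noindent\emph{Step 1: The equation.}
We write $S^2=\mC\cup\{\infty\}$, $\pa=\pa_z$ and $\db=\pa_{\bar z}$. Integrals are taken with respect to Lebesgue measure. A spinor is a pair of sections of the square root of the canonical bundle. In a coordinate it is a map $s=(s_1,s_2):\mC\to\mC^2$, and a M\"obius change of coordinate $\varphi$ transforms it into $\sqrt{\varphi'}\,s\circ\varphi$. Put
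$$Js=(-\bar s_2,\bar s_1),\qquad \om(a,b)=a_1b_2-a_2b_1,\qquad \<a,b\>=\re\om(a,Jb).$$
The last expression is the Euclidean scalar product. Up to a constant factor, the Dirac operator is $D=-J\db$. It is symmetric, since $\<a,Db\>=\re\om(a,\db b)$. We consider the conformally invariant equation
\begin{equation}\label{eq}
\cR(s):=Ds-H|s|^2s=0,\qquad\text{that is,}\qquad \db s=H|s|^2Js .
\end{equation}
It is also invariant under the action of $\SU$ on $\mC^2$. Its linearization at $s$ is $D-HK_s$, where
$$K_s\phi=|s|^2\phi+2\<s,\phi\>s .$$

Let $s\not\equiv0$ be a smooth solution on $S^2$. Its zeros are isolated and of finite order by the similarity principle, because $|\db s|\leq\mathrm{const}\,|s|$. The $\db$-derivative of
$$\bigl(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2\bigr)$$
is real, so this vector is $f_z$ for a map $f:S^2\to\mR^3$. This map is a conformal immersion with metric $4|s|^4|dz|^2$ and mean curvature $H$. Its branch points are the zeros of $s$, and they have even order \cite{KS,Fr}.

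For two spinors we define the quadratic differential
$$Q(s,\phi)=\om(s,\pa\phi)+\om(\phi,\pa s).$$
If $V$ is real and $\db s=VJs$, $\db\phi=VJ\phi$, then differentiation gives
\begin{equation}\label{hopf}
\db Q(s,\phi)=2\<s,\phi\>\,\pa V-2V\,\pa\<s,\phi\> .
\end{equation}
In particular, the Hopf differential $Q(s,s)$ of a solution of \eqref{eq} with constant $H$ is holomorphic.

Let $\mathcal X$ be the space of $W^{1,4/3}$-spinors on $S^2$. The operator $D:\mathcal X\to L^{4/3}$ is an isomorphism. We use the norm $\|s\|=\|Ds\|_{4/3}$, which controls $\|s\|_4$. Expressions such as $Ds$ and $|s|^2s$ transform with the additional factor $|\varphi'|$, so these norms do not depend on the coordinate. Solutions of \eqref{eq} in $\mathcal X$ are smooth \cite{Wa}.

\smallskip
\noindent\emph{Step 2: Branched covers of the round sphere.}
Write $d=2l-1$ with $l\geq2$, and let $w$ be the coordinate. Let $\bp=(B,A)$ be holomorphic and nowhere zero, let $T^2=BA'-AB'$, and put $R=A/B$. Direct differentiation shows that
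\begin{equation}\label{bubble}
\si=\frac{T\,\bar\bp}{|\bp|^2}=\frac{T/B}{1+|R|^2}\,(1,\bar R)
\end{equation}
solves \eqref{eq} with $H=1$. If $A,B,T$ are polynomials and $\bp$ has degree $d$, then $\si$ is smooth on $S^2$ and
$$\int|\si|^4=\int\frac{|R'|^2}{(1+|R|^2)^2}=\pi d .$$

Let $\cP$ be the set of polynomials $P$ with $P'=d\cdot S^2$ for a monic polynomial $S$ of degree $l-1$. Such a $P$ is monic of degree $d$. The value $P(0)$ and the lower coefficients of $S$ identify $\cP$ with $\mC^l$. For $P\in\cP$ and $r>0$, the triple
$$A=-r^d,\qquad B=r^dP(w/r),\qquad T_0=\sqrt d\;r^{d-1/2}S(w/r)$$
satisfies $T_0^2=BA'-AB'$. At this triple, the linearization of $BA'-AB'$ is
\begin{equation}\label{wronski}
(\dot A,\dot B)\longmapsto B\dot A'-\dot AB'-A\dot B' .
\end{equation}
The choices $\dot A=w^j$, $0\leq j<d$, give polynomials of the degrees $d-1,\dots,2d-2$. The choices $\dot B=w^j$, $1\leq j<d$, give the degrees $0,\dots,d-2$. Their images therefore form a basis of the polynomials of degree at most $2d-2$.

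By the implicit function theorem, for small $c=(c_1,\dots,c_{l-1})\in\mC^{l-1}$ there is a unique nearby pair $(A,B)$ with $\deg A<d$, with $B$ monic of degree $d$ and $B(0)=r^dP(0)$, and with
$$BA'-AB'=T^2,\qquad T=T_0+\sum_{j<l}c_jw^{d-j}.$$
We denote the corresponding spinor \eqref{bubble} by $\si_{P,r,c}$. It depends smoothly on its parameters. Locally uniformly in $(P,r)$ we have
\begin{equation}\label{decay}
|\si_{P,r,c}|\lesssim\rho^{-l}+\sum_{j<l}|c_j|\rho^{-j},\qquad\rho:=1+|w| .
\end{equation}

Let $Z$ be a derivative of the map $(U,P,r,c)\mapsto U\si_{P,r,c}$, $U\in\SU$, at a point with $c=0$. Put $e_1=(1,0)$ and $\xi=\sqrt d\,r^{d/2}Ue_1$. At infinity we have $T_0/B=\sqrt d\,r^{d/2}w^{-l}+O(w^{-l-1})$, $R=O(w^{-d})$ and $\dot R=O(w^{-1})$. Hence \eqref{bubble} gives
\begin{align}
Z&=\dot\xi\,w^{-l}+O(|w|^{-l-1})&&\text{for a variation of }(U,P,r),\label{far1}\\
Z&=\sum_{j<l}\dot c_j\frac{w^{d-j}}{B}\,Ue_1+O(|w|^{-l-1})&&\text{for a variation of }c .\label{far2}
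\end{align}

\begin{lemma}\label{kernel}
At $\si=U\si_{P,r,0}$, the derivatives with respect to the $4l+2$ real parameters $(U,P,r,c)$ form a basis of the kernel of $D-K_\si$ in $\mathcal X$.
\end{lemma}

\noindent{\bf Proof:}
The derivatives lie in the kernel. If one of their linear combinations vanishes, then \eqref{far1} and \eqref{far2} give $\dot c=0$ and $\dot\xi=0$, so $\dot r=0$ and $\dot U=0$. Then $\dot R=0$, and hence $\dot P=0$. It remains to bound the dimension of the kernel, and we may take $U=I$.

Let $\phi$ be in the kernel. It is smooth, and $\si+t\phi$ solves \eqref{eq} up to $O(t^2)$. Linearizing the statement after \eqref{hopf}, we see that $Q(\si,\phi)$ is holomorphic on $S^2$, and so it is zero. Since $\si_2/\si_1=\bar R$ is antiholomorphic,
$$0=Q(\si,\phi)=\si_1^2\,\pa\bigl(\om(\si,\phi)/\si_1^2\bigr).$$
Therefore the function $F$ defined by
$$T\bar F=|\bp|^2\,\om(\bar\bp,\phi)$$
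is holomorphic away from the zeros of $T$, and it has at worst poles there. All derivatives $\db^m(T\bar F)=T\,\overline{F^{(m)}}$ are locally bounded, so $F$ has no poles. The same argument in the coordinate $1/w$ shows that $F$ is a polynomial of degree at most $2d$. As $A$ and $B$ are coprime, $F=\om(\bp,\dot\bp)$ for a polynomial pair $\dot\bp$ of degree at most $d$.

Define the rational function $\dot T$ by
\begin{equation}\label{linT}
2T\dot T=\om(\dot\bp,\bp')+\om(\bp,\dot\bp') .
\end{equation}
Away from the zeros of $T$, the variation $\dot\si$ of \eqref{bubble} in the direction $(\dot\bp,\dot T)$ solves the linearized equation. It also satisfies $\om(\bar\bp,\dot\si)=T\bar F/|\bp|^2$. Hence $\phi-\dot\si=g\si$ for a complex function $g$. The linearized equation for $g\si$ reads
$$(\db g)\,\si+g|\si|^2J\si=(\bar g+2\re g)\,|\si|^2J\si .$$
Its $J\si$-component gives $g=0$. So $\phi=\dot\si$. Since $\phi$ is smooth on $S^2$, it follows that $\dot T$ is a polynomial of degree at most $d-1$.

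By the surjectivity of \eqref{wronski}, the polynomial solutions $(\dot\bp,\dot T)$ of \eqref{linT} with these degree bounds form a complex vector space of dimension $(2d+2)+d-(2d-1)=d+3$. The solution $(\bp,T)$ gives $\dot\si=0$. Thus the kernel has real dimension at most $2(d+2)=4l+2$. \qed

\smallskip
\noindent\emph{Step 3: Approximate solutions.}
After a M\"obius transformation, the two extrema are $p_1=0$ and $p_2=\infty$. Put $\eta=1$ for minima and $\eta=-1$ for maxima. In the coordinates $z_1=z$ and $z_2=1/z$ we have
$$h=h(p_k)+\eta\,q_k(z_k)+O(|z_k|^3),\qquad k=1,2,$$
with positive definite quadratic forms $q_k$. We will solve \eqref{eq} for $H=1+h/C$. Define $\la$, $\ep$ and $H_k$ by
$$\la^{d-2}=1/C,\qquad \ep=\la^d=\la^2/C,\qquad H_k=H(p_k).$$
We use the coordinates $w_k=z_k/\la$, with $\sqrt{dw_1/dz}=\la^{-1/2}$ and $\sqrt{dw_2/dz}=i\la^{-1/2}/z$. The discs $\cD_k=\{|w_k|\leq1/\la\}$ are the two hemispheres.

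Our parameters are
$$x=(P_1,P_2,U,r_1,r_2,\gamma),\qquad\gamma=(\gamma_{k,j})_{k=1,2;\ j<l}\in\mC^{2l-2}.$$
They range in a fixed compact set, and all estimates and limits as $\la\to0$ are uniform in $x$. Put $U_1=I$, $U_2=U$ and $c_{k,j}=\la^{2(l-j)}\gamma_{k,j}$. Let $\si^k$ and $\tau^k$ be the spinors on $S^2$ that are given, in the coordinate $w_k$, by
$$\si^k=U_k\si_{P_k,r_k,c_k},\qquad\tau^k=U_k\si_{P_k,r_k,0}.$$
The approximate solution is
$$\psi=H_1^{-1/2}\si^1+H_2^{-1/2}\si^2 .$$
Finally, we set $\gamma_{k,l}=\sqrt d\,r_k^{d/2}$ and
$$\Gamma_k(w)=\sum_{j=1}^l\gamma_{k,j}w^{j-1},\qquad\beta_1=i\,\Gamma_2\,Ue_1,\qquad\beta_2=-i\,\Gamma_1\,e_1 .$$

\begin{lemma}\label{error}
We have $\|\cR(\psi)\|_{4/3}\lesssim\ep$. If $Z$ is one of the derivatives of Lemma~\ref{kernel} at $\tau^k$, then
\begin{equation}\label{limit}
-\frac1\ep\int\<\cR(\psi),Z\>\longrightarrow\eta\int q_k|\tau^k|^2\<\tau^k,Z\>+\pi\re\res\om(\beta_k,Z).
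\end{equation}
The right side is computed in the coordinate $w=w_k$, and
$$\res g=\lim_{t\to\infty}\frac1{2\pi i}\oint_{|w|=t}g\,dw .$$
\end{lemma}

\noindent{\bf Proof:}
We work on $\cD_1$ in the coordinate $w=w_1$. The case of $\cD_2$ is identical, except that the transition factor $i$ below becomes $-i$.

In this coordinate, the second spinor is $\frac{i}{\la w}$ times the value of $U\si_{P_2,r_2,c_2}$ at $1/(\la^2w)$. By \eqref{decay} and the choice of the $c_{k,j}$, we have on $\cD_1$
\begin{equation}\label{bounds}
|\si^1|\lesssim\rho^{-l},\qquad|\si^2|\lesssim\ep\rho^{l-1}\lesssim\rho^{-l}.
\end{equation}
For fixed $w$, formula \eqref{bubble} gives $\si^1\to\tau^1$ and $\si^2/\ep\to\beta_1$.

Write $\psi=a+b$, with $a$ and $b$ its two summands. Then
$$-\cR(\psi)=(H-H_1)|a|^2a+(H-H_2)|b|^2b+H\bigl(|a+b|^2(a+b)-|a|^2a-|b|^2b\bigr).$$
On $\cD_1$ we have $H-H_1=\ep\bigl(\eta q_1(w)+O(\la|w|^3)\bigr)$. Since $l\geq2$, it follows from \eqref{bounds} that $|\cR(\psi)|\lesssim\ep\rho^{-l-1}$. This proves the first claim. By dominated convergence,
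$$-\ep^{-1}\,\mathbf 1_{\cD_1}\cR(\psi)\longrightarrow\eta q_1|\tau^1|^2\tau^1+K_{\tau^1}\beta_1\qquad\text{in }L^{4/3}(\mC).$$

Let $Z$ be a derivative at $\tau^1$. Its $L^4$-norm on $\cD_2$ tends to zero, so $\cD_2$ does not contribute to \eqref{limit}. Moreover, $\beta_1$ is holomorphic and $K_{\tau^1}Z=DZ$. Hence Stokes' theorem gives
$$\int\<K_{\tau^1}\beta_1,Z\>=\int\<\beta_1,DZ\>=\re\int\db\,\om(\beta_1,Z)=\pi\re\res\om(\beta_1,Z).\qquad\qed$$

\smallskip
\noindent\emph{Step 4: Reduction to finite dimensions.}
Let $Z_1,\dots,Z_N$, $N=8l+4$, be the bases of Lemma~\ref{kernel} at $\tau^1$ and at $\tau^2$. For the $\SU$-directions we take $E\tau^k$, with $E$ in a fixed basis of $\su$. If $Z_a$ belongs to $\tau^k$, put $W_a=|\tau^k|^2Z_a$. The matrix $\int\<W_a,Z_b\>$ converges to a positive definite matrix with two diagonal blocks.

We have $H\to1$ uniformly and $\|\si^k-\tau^k\|_4\to0$. The $L^4$-norm of $\tau^k$ outside $\cD_k$ tends to zero. Therefore
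\begin{equation}\label{split}
\|HK_\psi-K_{\tau^1}-K_{\tau^2}\|_{L^4\to L^{4/3}}\to0,\qquad\|(D-HK_\psi)Z_a\|_{4/3}\to0 .
\end{equation}
Consider the operator $\mathcal L:\mathcal X\times\mR^N\to L^{4/3}\times\mR^N$,
$$\mathcal L(\phi,\mu)=\Bigl((D-HK_\psi)\phi-\sum_a\mu_aW_a,\ \Bigl(\int\<W_a,\phi\>\Bigr)_a\Bigr).$$
It is Fredholm of index zero. We claim that for small $\la$ it has a uniformly bounded inverse.

Otherwise there are $\la_m\to0$, convergent parameters $x_m$, and pairs with $\|\phi_m\|+|\mu_m|=1$ and $\mathcal L(\phi_m,\mu_m)\to0$. Along a subsequence, $\mu_m\to\mu$, and $\phi_m$ written in the coordinate $w_k$ converges weakly in $\mathcal X$ to some $\phi^k$. On compact sets of the $w_k$-plane, the terms that belong to the other extremum tend to zero in $L^{4/3}$. By \eqref{split},
$$(D-K_{\tau^k})\phi^k=\sum\mu_aW_a,\qquad\int\<W_a,\phi^k\>=0,$$
where $a$ runs through the indices belonging to $\tau^k$. Pairing the first equation with the $Z_b$ gives $\mu=0$, and then Lemma~\ref{kernel} gives $\phi^k=0$. The operator $K_{\tau^k}:\mathcal X\to L^{4/3}$ is compact, so $K_{\tau^k}\phi_m\to0$ for both $k$. Now \eqref{split} yields $\|D\phi_m\|_{4/3}\to0$, a contradiction.

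The nonlinearity is cubic and $\|\cR(\psi)\|_{4/3}\lesssim\ep$. So the contraction principle provides $(\phi,\mu)$, depending continuously on $x$, with
\begin{equation}\label{reduced}
\cR(\psi+\phi)=\sum_a\mu_aW_a,\qquad\|\phi\|\lesssim\ep .
\end{equation}
Put $s=\psi+\phi$. By \eqref{split} and the symmetry of $D-HK_\psi$,
\begin{equation}\label{compare}
\int\<\cR(s),Z_a\>=\int\<\cR(\psi),Z_a\>+o(\ep).
\end{equation}

Let $\Phi_\la(x)\in\mR^{N-3}$ have the components $-\ep^{-1}\int\<\cR(s),Z_a\>$, where the three spinors $E\tau^1$ are omitted. The parameter $x$ also has $N-3$ real components.

If $\Phi_\la(x)=0$ and $\la$ is small, then $s$ solves \eqref{eq}. Indeed, $\SU$-invariance gives $\int\<\cR(s),Es\>=0$ for $E\in\su$, and $Es=E\tau^1+E\tau^2+o(1)$ in $L^4$. So $\sum\mu_aW_a$ is orthogonal to $N$ spinors whose pairing matrix with the $W_a$ has an invertible limit. Hence $\mu=0$.

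\smallskip
\noindent\emph{Step 5: The reduced equations have a solution.}
By \eqref{limit} and \eqref{compare}, $\Phi_\la$ converges uniformly on compact sets to a map $\Phi_0$. It suffices to find a bounded domain on which $\Phi_0$ has non-zero Brouwer degree. Put
$$\Psi_k(P)=\int q_k\frac{|P'|^2}{(1+|P|^2)^2},\qquad\kappa(U)=\re\bigl(i\,\om(Ue_1,e_1)\bigr).$$
Then $\int q_k|\tau^k|^2|\tau^k|^2=r_k^2\Psi_k(P_k)$. By \eqref{far1}, the residue in \eqref{limit} equals $i\om(\xi_2,\dot\xi_1)$ for $k=1$ and $i\om(\dot\xi_2,\xi_1)$ for $k=2$, where $\xi_k=\sqrt d\,r_k^{d/2}U_ke_1$. So the components of $\Phi_0$ that belong to $(P_1,P_2,U,r_1,r_2)$ are the corresponding derivatives of
$$G=\frac\eta4\bigl(r_1^2\Psi_1(P_1)+r_2^2\Psi_2(P_2)\bigr)+\pi d\,(r_1r_2)^{d/2}\kappa(U).$$
We treat four blocks of components in turn.

\smallskip
(a) The $P_k$-block is a positive multiple of $\eta\nabla\Psi_k(P_k)$. Let $a_1,\dots,a_d$ be the roots of $P$, and let $\Delta=4\pa\db$, so that $\Delta q_k$ is a positive constant. We have
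$$\frac{|P'|^2}{(1+|P|^2)^2}=\pa\db\log|P|^2+\pa\db\log(1+|P|^{-2})$$
as distributions, and hence
$$\Psi_k(P)=\pi\sum_jq_k(a_j)+\frac{\Delta q_k}4\int\log(1+|P|^{-2}).$$
Thus $\Psi_k$ is positive and proper on $\cP$. The flow $P\mapsto e^{dt}P(e^{-t}w)$ on $\cP\cong\mC^l$ is generated by a linear vector field $Y$ with positive eigenvalues. The last formula gives
$$\pa_Y\Psi_k=2\Psi_k-\frac d2\,\Delta q_k\int\frac1{1+|P|^2}.$$
Since $|P|\geq\min_j|w-a_j|^d$, this integral is bounded independently of $P$. So $\pa_Y\Psi_k>0$ on the boundary of a large ball. We restrict $P_k$ to that ball.

\smallskip
(b) The $U$-block is a positive multiple of the gradient of $\kappa$. The function $\kappa$ is linear in $Ue_1\in S^3$, so it has a non-degenerate critical point with value $-\eta$. We restrict $U$ to a small closed ball around this point, on which $\eta\kappa<0$.

\smallskip
(c) The function $\eta\,\pa G/\pa r_k$ has the same sign as
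$$2\log r_k-\frac d2(\log r_1+\log r_2)+\log\frac{\Psi_k(P_k)}{\pi d^2|\kappa(U)|}.$$
The last term is bounded. The other terms form a linear map of $(\log r_1,\log r_2)$ with determinant $4-2d\neq0$. We restrict $(\log r_1,\log r_2)$ to a ball so large that, on its boundary, some component of the linear map dominates the bounded term.

\smallskip
(d) By \eqref{far2}, the component belonging to a variation $\dot c_j$ at $\tau^1$ is
$$\pi\re\Bigl(i\,\om(Ue_1,e_1)\,\dot c_j\,\res\frac{w^{d-j}\,\Gamma_2}{B}\Bigr)$$
plus a term that does not depend on $\gamma$. The residue is $\gamma_{2,j}$ plus a linear combination of the $\gamma_{2,j'}$ with $j<j'\leq l$. Also $\om(Ue_1,e_1)\neq0$, because $\kappa(U)\neq0$. The same holds with the two extrema exchanged. So this block has the form $M\gamma+m$, where $M$ and $m$ depend continuously on the variables in (a)--(c), and $M$ is invertible. We restrict $\gamma$ to a ball so large that $|M\gamma|>|m|$ on its boundary.

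\smallskip
On the product of these balls we now deform each block, keeping it non-zero on the boundary face of its own variable. Block (a) is deformed linearly to $\eta Y$, block (b) to the gradient of $\kappa$, and block (c) to $\eta$ times the linear map found there. In (d) we shrink $m$ to zero and then contract the arguments of $M$ to a point. The result is a product of maps of degree $\pm1$. Hence $\Phi_0$ has degree $\pm1$, and $\Phi_\la$ has a zero for all small $\la$.

The resulting solution $s$ of \eqref{eq} satisfies $\int|s|^4\to2\pi d$. It defines a conformal immersion $f$ with mean curvature $1+h/C$ and area $4\int|s|^4\to8\pi d$. We put $f_{d,C}=f/C$. Given finitely many values of $d$, these immersions have different areas once $C$ is large, so they are not congruent. \qed

\medskip
The spinors $\tau^k$ have zeros, but generically these do not survive. In the following proof, the cokernel is analysed by a spinorial form of the relation between isothermic surfaces and quadratic differentials, compare \cite{KPP}.

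\begin{proposition}\label{generic}
There is a residual set of functions $h\in C^\infty(S^2)$ such that, for every $C\in\mR$, no solution $s\not\equiv0$ of \eqref{eq} with $H=h+C$ has a zero. For such $h$, the immersions of Theorem~\ref{main} are unbranched.
\end{proposition}

\noindent{\bf Proof:}
Let $\mathcal Z\subset C^\infty\times\mR\times W^{2,4}\times S^2$ be the set of all $(h,C,s,p)$ such that $s\not\equiv0$ solves \eqref{eq} with $H=h+C$ and $s(p)=0$. Fix a point of $\mathcal Z$, put $L=D-HK_s$, and consider
\begin{equation}\label{universal}
C^\infty\times W^{2,4}\to W^{1,4}\times\mC^2,\qquad(\dot h,\dot s)\mapsto\bigl(L\dot s-\dot h|s|^2s,\ \dot s(p)\bigr).
\end{equation}
The image is closed and has finite codimension. We claim that its annihilator is $\su s\times\{0\}$.

This space clearly annihilates the image. Conversely, let $(\chi,\zeta)$ annihilate it, and choose a coordinate with $z(p)=0$. Then $L\chi=-\zeta\delta_p$. Since $K_s=O(|z|^2)$, the distribution $\chi$ is smooth away from $p$, and near $p$ it is the sum of a constant vector times $1/z$ and a $C^1$-spinor. Varying $h$ gives $\<s,\chi\>=0$. Hence $\db\chi=H|s|^2J\chi$ away from $p$, and $Q(s,\chi)$ is holomorphic there by \eqref{hopf}. As $s(p)=0$, it has at most a simple pole at $p$. On $S^2$ this forces $Q(s,\chi)=0$.

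Away from the zeros of $s$, write $\chi=Es$ with an $\su$-valued function $E$. Put $M=\db E$, so that $\pa E=-M^*$. The equations for $s$ and $\chi$ give $Ms=0$, and $Q(s,\chi)=0$ says that $M^*s\in\mC s$. Together these imply $M^*s=0$, so the image of $M$ is orthogonal to $\mC s$. But a trace-free matrix that kills $s$ has its image in $\mC s$. Thus $M=0$ and $E$ is constant. Then $\chi$ is smooth and $\zeta=0$, which proves the claim.

Choose a finite-dimensional space $V\subset C^\infty$ such that \eqref{universal} has the same image on $V\times W^{2,4}$. Let $\mathcal S\subset W^{2,4}$ be the $L^2$-orthogonal complement of $\su s$. It contains $s$, and every spinor near $s$ can be moved into $\mathcal S$ by an element of $\SU$ near the identity. Let $\Pi$ be a projection of $W^{1,4}$ onto the annihilator of $\su s$. For $h'$ near $h$, consider on $V\times\mR\times\mathcal S\times S^2$ the map
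$$(v,C',s',p')\longmapsto\Bigl(\Pi\bigl(Ds'-(h'+v+C')|s'|^2s'\bigr),\ s'(p')\Bigr).$$
On a fixed neighbourhood of $(0,C,s,p)$, it is a $C^1$ Fredholm submersion of index $\dim V+1+2-4=\dim V-1$. The projection of its zero set to $V$ therefore has measure zero.

Consequently, the chosen point has a closed neighbourhood in $\mathcal Z$, bounded in $(C,s)$, whose projection to $C^\infty$ has empty interior. This projection is closed by elliptic estimates. As $\mathcal Z$ is separable and metrizable, countably many such neighbourhoods cover it. So the projection of $\mathcal Z$ is meagre. The last assertion follows, since a constant multiple of the spinor that defines $f_{d,C}$ solves \eqref{eq} with $H=h+C$. \qed

\begin{corollary}\label{cor}
For a Morse function $h$ on $S^2$, the following are equivalent.
\begin{enumerate}
\item[(i)] $h$ has more than two critical points.
\item[(ii)] For every conformal structure on $S^2$, some function $h+C$ is the mean curvature of a conformal immersion into $\mR^3$.
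\item[(iii)] For every conformal structure on $S^2$, the number of non-congruent conformal immersions with mean curvature $h+C$ tends to infinity as $C\to\infty$.
\end{enumerate}
\end{corollary}

\noindent{\bf Proof:}
The number of local extrema of $h$ exceeds the number of saddles by two. So under (i) there are at least three local extrema, and two of them are of the same kind. Then (iii) follows from uniformization and Theorem~\ref{main}. Clearly (iii) implies (ii).

Suppose that $h$ has only two critical points. By the Morse lemma and the connectedness of $\mathrm{Diff}^+(S^1)$, there is a diffeomorphism $\varphi$ of $S^2$ such that $h\circ\varphi$ is a strictly increasing function of $x_3$. Theorem~\ref{obstruction}, applied with $X=\operatorname{grad}x_3$, excludes every function $h\circ\varphi+C$. So (ii) fails. \qed

\begin{example}
Let $h_a=x_3+ax_1^2$ with $a\geq0$. For $X=\operatorname{grad}x_3$ we have
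$$\pa_Xh_a=1-x_3^2-2ax_1^2x_3 .$$
If $a\leq1/2$, this is positive away from the poles, and no function $h_a+C$ is the mean curvature of a conformal immersion. If $a>1/2$, then $h_a$ has two non-degenerate maxima, at the points with $x_2=0$ and $x_3=1/(2a)$. So $h_a+C$ is realized for all large $C$, by a number of immersions that tends to infinity. In this family, the obstruction of Theorem~\ref{obstruction} is therefore the only one for large $C$.

For $1/2<a<1$, the critical points with negative Laplacian are the two maxima and the saddle at the north pole. The sum in \eqref{index} then equals $1$, so the index count gives no information.
\end{example}

\end{document}
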